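\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\vr}{\varrho}
\newcommand{\ve}{\varepsilon}
\newcommand{\lb}{\lambda}
\newcommand{\rb}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\lx}{\langle x\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\begin{center}
{\Large\bf A bound on the radial outflow is sufficient for regularity of axially symmetric solutions to the Navier-Stokes equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.6cm}
\noindent{\bf Abstract } We prove that an axially symmetric suitable weak solution to the Navier-Stokes equations is regular if its radial velocity obeys a scale-invariant bound from above. The bound may be of Type I, with an arbitrary constant, or of weighted Ladyzhenskaya-Prodi-Serrin type. Nothing is assumed about the inflow, the axial velocity, or the swirl.

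\vspace{.6cm}
\noindent{\bf Mathematics subject classification}: 35Q30, 35B65, 76D05.

\section{Introduction}

This paper deals with the following question. Can an axially symmetric viscous flow become singular while its motion away from the axis stays under control? We show that it cannot, however fast the fluid moves towards the axis. All our statements are local.

We write $x=(x',x_3)$ and $\vr=|x'|$, and denote by $v_\vr$, $v_\varphi$, $v_3$ the cylindrical components of the velocity. A solution of the Navier-Stokes equations
\begin{equation}\label{11}
\pa_tv+v\cdot\na v-\Delta v+\na p=0,\qquad \dv v=0
\end{equation}
is axially symmetric if these components and the pressure $p$ do not depend on the angle $\varphi$. We put
$$b=v_\vr e_\vr+v_3e_3,\qquad \Gamma=\vr v_\varphi,\qquad \omega=\curl v,\qquad \Omega=\omega_\varphi/\vr .$$

Solutions without swirl are regular, see \cite{L} and \cite{UY}. With swirl, the known results are conditional. Two-sided Type I bounds on $v$ or $b$ are treated in \cite{CSTY}, \cite{KNSS}, and \cite{SS}. A logarithmic decay of $\Gamma$ at the axis is also sufficient, see \cite{CFZ}, \cite{LZ}, \cite{W}, \cite{Pal}, and \cite{LLZ}.

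Conditions on $v_\vr$ alone go back to Neustupa and Pokorn\'y \cite{NP1}, \cite{NP2}. It is enough for the \emph{negative} part of $v_\vr$ to belong to a Ladyzhenskaya-Prodi-Serrin class, and weights are allowed, see \cite{Ku1} and \cite{KPZ}. Regularity under the condition $\vr v_\vr\ge-m$ is proved in \cite{Pan} for $m=1$ and in \cite{ZZ} for $m<2$. Recently, Q.~S.~Zhang \cite{QZ} has proved regularity under the one-sided Type I condition $v_\vr\ge-M/\sqrt{T-t}$ with any $M$. All these theorems restrict the inflow, which is what carries $\Gamma$ to the axis and so amplifies $v_\varphi$.

An upper bound on $v_\vr$ gives no direct control of this mechanism. The closest result known to us is due to Kubica \cite{Ku2}. He considers the Cauchy problem with the \emph{positive} part of $v_\vr$ in a weighted Serrin class, and he needs an additional hypothesis on $v_\varphi$. To our knowledge, it has remained open whether this hypothesis can be dropped, and whether Zhang's theorem holds with the opposite sign. We answer both questions affirmatively.

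The statements require some more notation:
$$\C(x_0,r)=\{|x'-x_0'|<r,\ |x_3-x_{03}|<r\},\qquad \C(r)=\C(0,r),\qquad \C=\C(1),$$
$$z_0=(x_0,t_0),\quad Q(z_0,r)=\C(x_0,r)\times]t_0-r^2,t_0[,\quad Q(r)=Q(0,r),\quad Q=Q(1).$$
Further, $L_{s,l}(Q)=L_l(-1,0;L_s(\C))$, $\|\cdot\|_s$ is the norm of $L_s(\rb^3)$, and
$$[f]^2=\|\na f\|_2^2+\|f/\vr\|_2^2 .$$
Functions given in $\C$ are extended by zero. We use the solutions of \cite{CKN} in the form adopted in \cite{Li}.

\begin{definition}\label{1d1}
A distributional solution $v$, $p$ of \eqref{11} in $Q$ is a suitable weak solution if $v\in L_{2,\infty}(Q)$, $\na v\in L_2(Q)$, $p\in L_{3/2}(Q)$, and
$$\int_\C\psi|v|^2dx\Big|_t+2\int_{-1}^t\!\int_\C\psi|\na v|^2
\le\int_{-1}^t\!\int_\C\Big(|v|^2(\pa_t\psi+\Delta\psi)+(|v|^2+2p)\,v\cdot\na\psi\Big)$$
for a.a. $t$ and all smooth $\psi\ge0$ vanishing near the parabolic boundary of $Q$. A point $z_0$ is regular if $v$ is essentially bounded in $Q(z_0,r)$ for some $r>0$, and singular otherwise.
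\end{definition}

The main theorem reads as follows.

\begin{theorem}\label{1t2}
Let $v$ and $p$ be an axially symmetric suitable weak solution in $Q$. Suppose that
\begin{equation}\label{12}
v_\vr\le\frac M{\sqrt{-t}}+g\qquad\mbox{a.e. in }Q,
\end{equation}
where $M$ is any constant, $g\ge0$ is axially symmetric, and $\vr^dg\in L_{s,l}(Q)$ with
\begin{equation}\label{13}
\frac3s+\frac2l+d=1,\qquad \frac1s+\frac1l\le1,\qquad 1<s\le\infty,\qquad 1\le l<\infty .
\end{equation}
Then $(0,0)$ is a regular point of $v$.
\end{theorem}

The case $g=0$ is the outflow counterpart of \cite{QZ}. The case $M=0$ removes the hypothesis on the swirl from the criterion of \cite{Ku2}. It contains all the Ladyzhenskaya-Prodi-Serrin exponents with $s>3$, as well as the condition $(v_\vr/\vr)^+\in L_{\infty,1}(Q)$.

The same proof gives a more general statement, in terms of a form boundedness condition similar to the one imposed on the swirl in \cite{LZ}. We write $q\in\F(\ve,A)$ if $q\ge0$ and
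$$\int qf^2dx\le\ve[f]^2+A\|f\|_2^2$$
for all axially symmetric $f\in C_0^\infty(\rb^3)$ vanishing near the axis.

\begin{theorem}\label{1t3}
For every $M\ge1$, there is $\ve=\ve(M)>0$ with the following property. Let $v$ and $p$ be an axially symmetric suitable weak solution in $Q$ with $|\Gamma|\le M$. Suppose that \eqref{12} holds and that
\begin{equation}\label{14}
g(\cdot,t)/\vr\in\F(\ve,a(t))\quad\mbox{for a.a. }t,\qquad 0\le a\in L_1(-1,0).
\end{equation}
Then $(0,0)$ is a regular point of $v$.
\end{theorem}

This covers the marginal conditions $\vr v_\vr\le\ve$ and $\|v_\vr^+\|_{L_{3,\infty}(Q)}\le c\ve$. We do not know whether smallness can be dropped in these two cases.

We estimate a weighted $L_2$-norm of $\omega_\varphi$ together with a weighted $L_4$-norm of $v_\varphi$. Norms of this kind are used in \cite{NP2}, \cite{KPZ}, and \cite{Ku2}. The difficulty is the term in which the inflow amplifies the swirl. By incompressibility, whatever flows in through a cylinder $\vr=r$ must flow out of it. If the outflow is weak at every radius, this takes a long stretch of the axis, and the dissipation along that stretch exceeds the gain of the swirl. Proposition \ref{3p1}, which is the new tool of the paper, makes this quantitative. A time-dependent weight then handles the large constant $M$ and yields a two-sided Type I bound, to which the theorem of \cite{SS} applies.

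Absolute constants are denoted by $c$, and constants depending on $M$ only by $C$.

Section 2 contains the reduction to a first singular time and some weighted inequalities. In Section 3, we prove the one-sided inequality just mentioned. It is used in Section 4 to obtain a scale-invariant estimate of the solution. The proofs of both theorems are completed in Section 5.

\section{Preliminaries}

For $\vr>0$, the functions $\Gamma$ and $\Omega$ satisfy
\begin{equation}\label{21}
\Big(\pa_t+b\cdot\na-\Delta+\frac2\vr\pa_\vr\Big)\Gamma=0,\qquad
\Big(\pa_t+b\cdot\na-\Delta-\frac2\vr\pa_\vr\Big)\Omega=\pa_3\frac{\Gamma^2}{\vr^4}.
\end{equation}
We need the following result of Seregin and \v Sver\'ak.

\begin{theorem}[\cite{SS}]\label{2t1}
Let $z_0=(x_0,t_0)$ with $x_0$ on the axis. Let $v\in L_3(Q(z_0,r))$ and $p\in L_{3/2}(Q(z_0,r))$ be an axially symmetric weak solution of \eqref{11}. If $\sqrt{t_0-t}\,|b|$ is essentially bounded in $Q(z_0,r)$, then $z_0$ is a regular point.
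\end{theorem}

We also use two facts of the partial regularity theory, see \cite{CKN}, \cite{Li}, \cite{LS}, and \cite{ESS}. The singular set $\Sigma$ of a suitable weak solution is relatively closed in $\C\times]-1,0]$ and has zero one-dimensional parabolic Hausdorff measure. Outside $\Sigma$, the field $v$ and all its spatial derivatives are continuous. The next lemma is a standard consequence, cf. \cite{NP1}.

\begin{lemma}\label{2l2}
Let $(0,0)$ be a singular point of an axially symmetric suitable weak solution in $Q$. Then there are $r\in]0,1[$, $t_1=-r^2$, $T\in]t_1,0]$, and an open axially symmetric set $\mathcal O\Subset\C(r)$ such that:
\begin{itemize}
\item[(i)] $v$, $v_\vr/\vr$, $v_\varphi/\vr$, $\Omega$, and all their spatial derivatives are continuous in $\overline{\C(r)}\times[t_1,T[$ and bounded in $(\overline{\C(r)}\setminus\mathcal O)\times[t_1,T[$;
\item[(ii)] $\Gamma$ is bounded in $\C(r)\times[t_1,T[$;
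\item[(iii)] $(x_*,T)$ is singular for some point $x_*\in\mathcal O$ of the axis.
\end{itemize}
\end{lemma}
\textsc{Proof} The set $\Sigma$ is invariant under rotations and contains no circle, so it lies on the axis. Its projections on the $x_3$-line and on the $t$-line are null sets. Hence we can choose $r$ so that $\Sigma$ does not meet the parabolic boundary of $Q(r)$. Let $T$ be the least time coordinate on the nonempty compact set $\Sigma\cap\overline{Q(r)}$, and let $\mathcal O$ be a small neighborhood of the spatial projection of this set. This gives (iii) and (i), because the three quotients are smooth in $x$ wherever the axially symmetric field $v$ is. Finally, $\Gamma$ vanishes on the axis and is bounded on the parabolic boundary. So (ii) follows from the maximum principle for \eqref{21}. Lemma \ref{2l2} is proved.

Away from the axis, axially symmetric functions obey two-dimensional multiplicative inequalities. We use them on shells, as in \cite[Section 4]{SZ}, in the next lemma and again in Section 5.

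\begin{lemma}\label{2l3}
Let \eqref{13} hold, with $l=\infty$ also allowed. Then, for $g\ge0$ and for $f$ as in the definition of $\F$,
$$\int\frac g\vr f^2dx\le c(s,l)\,\|\vr^dg\|_s\,\|f\|_2^{2/l}\,[f]^{2-2/l}.$$
In particular, under the hypotheses of Theorem \ref{1t2}, condition \eqref{14} holds for every $\ve>0$, with $a(t)=c(s,l,\ve)\|\vr^dg(\cdot,t)\|_s^l$.
\end{lemma}
\textsc{Proof} Take all norms over the shell $R<\vr<2R$. The Gagliardo-Nirenberg inequality in the variables $\vr$, $x_3$ gives
$$\|f\|_{2s/(s-1)}^2\le c(s)R^{-1/s}\|f\|_2^{2-2/s}[f]^{2/s}.$$
So the integral over the shell is at most $c(s,l)\|\vr^dg\|_sR^{-2\sigma}\|f\|_2^{2-2/s}[f]^{2/s}$, where $\sigma=1-1/s-1/l\ge0$. We use $R^{-1}\|f\|_2\le2[f]$ and sum over dyadic $R$ by H\"older's inequality. The last assertion follows from Young's inequality. Lemma \ref{2l3} is proved.

Given $L>0$ and a point $x_0$ of the axis, we put
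\begin{equation}\label{22}
\lx=\Big(1+\frac{|x-x_0|^2}{L^2}\Big)^{\frac12},\qquad\chi=\lx^{-\frac54},\qquad\|f\|_*=\|\vr^{\frac14}\chi^{\frac12}f\|_2 .
\end{equation}
Observe that $\chi$ decreases in $\vr$ and that
\begin{equation}\label{23}
|\na\log\chi|\le\frac2{L\lx},\qquad L\lx\ge\max\{L,|x-x_0|\},\qquad \lx^{-1}\le\chi^{\frac12}.
\end{equation}

\begin{lemma}\label{2l4}
Let $u\in C_0^\infty(\rb^3;\rb^3)$ and $\phi(x)=\int_0^1\tau u_3(\tau x',x_3)d\tau$. Then, for $n=0,1$,
\begin{multline}\label{24}
\|\na^nu/\vr\|_*+\|\na^{n+1}u\|_*+\|\na^n\phi/\vr\|_*+\|\na^{n+1}\phi\|_*\\
\le c\big(\|\na^n\curl u\|_*+\|\na^n\dv u\|_*\big).
\end{multline}
Moreover,
\begin{equation}\label{25}
\|\chi^{\frac12}u\|_4\le c\|\na u\|_*,\qquad
\|\chi^{\frac12}u\|_\infty\le c\|\na u\|_*^{\frac14}\big(\|\na^2u\|_*+L^{-1}\|\na u\|_*\big)^{\frac34}.
\end{equation}
\end{lemma}
\textsc{Proof} The weights $\chi$ and $\vr^{-1/2}$ belong to the Muckenhoupt class $A_1$ with absolute constants. So their quotient $w=\vr^{1/2}\chi$ belongs to $A_2$, and singular integrals are bounded in the norm $\|\cdot\|_*$, see \cite[Chapter V]{St}. This estimates $\|\na^{n+1}u\|_*$.

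For $y=x-x_0$, we have $\dv(wy/|y|^2)\ge\frac14w/|y|^2$. Hence $\|f/|y|\|_*\le8\|\na f\|_*$ for $f\in C_0^\infty(\rb^3)$. By \eqref{23}, the function $F=\chi^{1/2}f$ satisfies $\|\vr^{1/4}\na F\|_2\le c\|\na f\|_*$. Hardy's inequality in $\vr$ and Sobolev's inequality then give
$$\|\vr^{-\frac34}F\|_2+\|\vr^{\frac14}F\|_6\le c\|\na f\|_* .$$
This estimates $\|\na^nu/\vr\|_*$. Since $|F|^4=|\vr^{1/4}F|^3|\vr^{-3/4}F|$, it also gives $\|\chi^{1/2}f\|_4\le c\|\na f\|_*$. We apply the latter bound to $u$ and $\na u$. Together with $\|F\|_\infty\le c\|F\|_4^{1/4}\|\na F\|_4^{3/4}$, it yields \eqref{25}.

Finally, $\chi$ decreases in $\vr$. Therefore, for $0<\tau<1$, the map $f\mapsto f(\tau x',x_3)$ has norm at most $\tau^{-1-\alpha/2}$ in $L_2(\vr^\alpha\chi\,dx)$. Minkowski's inequality with $\alpha=1/2$ and $\alpha=-3/2$ reduces the bounds for $\phi$ to those for $u_3$. Lemma \ref{2l4} is proved.

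\section{A One-Sided Inequality}

No equation is involved in this section. All functions are axially symmetric, and we regard them as functions of $(\vr,x_3)$ when convenient. Our goal is the following statement.

\begin{pro}\label{3p1}
Let $\Phi,G\in C_0^\infty(\rb^3)$, with $0\le G\le1$ and $G+|\pa_3G|=O(\vr^4)$. Suppose that $(-\pa_3\Phi)^+\in\F(\ve,A)$ for some $\ve,A>0$. Then, for all $0<\delta\le1$ and $r_0>0$,
\begin{multline}\label{31}
\int_{\vr<r_0}\pa_3\Phi\,G\,\vr^{-\frac72}dx\le
c\delta\int\Big(|\pa_3G|\vr^{-\frac92}+G\vr^{-\frac{11}2}+|\na^2\Phi|^2\vr^{\frac12}\Big)dx\\
+\frac c{\delta^4}\int\Big(\frac\ve{\vr^2}+A\min\Big\{1,\frac{r_0}\vr\Big\}^{\frac18}\Big)|\na\Phi|^2\vr^{\frac12}dx .
\end{multline}
\end{pro}

The proof rests on two lemmata. Given $\mu>0$ and $f\in C_0^1(\rb)$, we call an interval $[\alpha,\beta]$ a \emph{$\mu$-descent} of $f$ if $f(\alpha)-f(\beta)\ge\mu$. Let $N(f,\mu)$ be the largest number of $\mu$-descents with disjoint interiors. The first lemma is a counting of crossings, as in Banach's indicatrix theorem.

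\begin{lemma}\label{3l2}
If $f,G\in C_0^1(\rb)$ and $0\le G\le1$, then
$$\int_\rb f'G\le\mu\int_\rb|G'|+\mu N(f,\mu).$$
\end{lemma}
\textsc{Proof} For an integer $i$, consider the intervals in whose interior $i\mu<f<(i+1)\mu$ and at whose ends $f$ takes both boundary values. We call them upward or downward crossings, according to the direction. All crossings, for all $i$, have disjoint interiors. For each $i$, upward and downward crossings alternate. Their numbers are equal, because $f$ vanishes outside a compact set. So there are at most $N(f,\mu)$ upward crossings in total.

An interval $[\alpha,\beta]$ contains at least $(f(\beta)-f(\alpha))/\mu-2$ upward crossings. Hence, if the set $\{G>\tau\}$ has $n(\tau)$ components, then
$$\int_{\{G>\tau\}}f'\le2\mu\,n(\tau)+\mu N(f,\mu).$$
We integrate over $0<\tau<1$ and use $2\int_0^1n(\tau)d\tau\le\int|G'|$. Lemma \ref{3l2} is proved.

The second lemma says that descents are expensive when they have to be slow at every radius.

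\begin{lemma}\label{3l3}
Let $\Phi$ have bounded support and be of class $C^1$ for $\vr>0$. Suppose that
$$-\pa_3\Phi\le m(\vr):=\ve\vr^{-2}+A .$$
Then, for all $r,\mu>0$,
\begin{equation}\label{32}
\mu^3N(\Phi(r,\cdot),\mu)\le c\int_{\vr>r}m(\vr)\Big(\frac\vr r\Big)^{\frac38}|\pa_\vr\Phi|^2dx .
\end{equation}
\end{lemma}
\textsc{Proof} Let $I=[\alpha,\beta]$ be a $\mu$-descent of $\Phi(r,\cdot)$. For $\vr\ge r$, define the non-decreasing function
$$y(\vr)=\frac\mu{18}\min\Big\{\frac{r^{1/4}\vr^{7/4}}\ve,\ \frac1A\Big\}.$$
The term $A$ of $m$ contributes at most $\mu/18$ to the left hand side of
\begin{equation}\label{33}
m(r)y(r)+\int_r^\infty my'\,d\vr\le\frac\mu2,
\end{equation}
and the term $\ve\vr^{-2}$ contributes at most $(1+7)\mu/18$. So \eqref{33} holds. Since $\mu\le m(r)|I|$, we have $y(r)<|I|$. Let $\vr_*$ be the first radius at which $y=|I|$, and let $\vr_*=\infty$ if there is none. For $r\le\vr<\vr_*$, put
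$$\Psi(\vr)=\int_0^1\Big(\Phi(\vr,\alpha+\tau y(\vr))-\Phi(\vr,\beta-\tau y(\vr))\Big)d\tau .$$
Then $\Psi\to0$ as $\vr\to\vr_*$. Indeed, for finite $\vr_*$, both terms tend to the mean value of $\Phi(\vr_*,\cdot)$ over $I$, and otherwise we leave the support of $\Phi$.

The lower bound on $\pa_3\Phi$ and Cauchy's inequality give
$$\Psi(r)\ge\mu-m(r)y(r),\qquad \Psi'\ge-my'-2y^{-\frac12}\|\pa_\vr\Phi(\vr,\cdot)\|_{L_2(I)} .$$
Integrating and using \eqref{33}, we find
$$\mu\le4\int_r^\infty y^{-\frac12}\|\pa_\vr\Phi(\vr,\cdot)\|_{L_2(I)}\,d\vr .$$
Now, $y^{-1}\le18\mu^{-1}m(\vr)(\vr/r)^{1/4}$ and $\int_r^\infty(r/\vr)^{1/8}d\vr/\vr=8$. By Cauchy's inequality,
$$\mu^3\le c\int_r^\infty m(\vr)\Big(\frac\vr r\Big)^{\frac38}\|\pa_\vr\Phi(\vr,\cdot)\|^2_{L_2(I)}\,\vr\,d\vr .$$
Summation over descents with disjoint interiors gives \eqref{32}. Lemma \ref{3l3} is proved.

\medskip\noindent
\textsc{Proof of Proposition \ref{3p1}} Suppose first that $\Phi$ is as in Lemma \ref{3l3}. Both lemmata with $\mu=\delta/r$ give
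$$\int_\rb(\pa_3\Phi\,G)(r,x_3)dx_3\le\frac\delta r\int_\rb|\pa_3G(r,x_3)|dx_3+\frac{cr^2}{\delta^2}\int_{\vr>r}m(\vr)\Big(\frac\vr r\Big)^{\frac38}|\pa_\vr\Phi|^2dx .$$
We multiply this by $2\pi r^{-5/2}$ and integrate over $0<r<r_0$. Since the integral of $r^{-7/8}$ over $0<r<\min\{\vr,r_0\}$ equals $8\min\{\vr,r_0\}^{1/8}$, we obtain
\begin{multline}\label{34}
\int_{\vr<r_0}\pa_3\Phi\,G\,\vr^{-\frac72}dx\le\delta\int|\pa_3G|\vr^{-\frac92}dx\\
+\frac c{\delta^2}\int m(\vr)\min\Big\{1,\frac{r_0}\vr\Big\}^{\frac18}|\pa_\vr\Phi|^2\vr^{\frac12}dx .
\end{multline}

In the general case, we introduce the average
$$\overline f(\vr,x_3)=\int_0^1\!\int_0^1f(\vr+\delta\tau_1\vr,\ x_3+\delta\tau_2\vr)\,d\tau_1d\tau_2 .$$
It commutes with $\pa_3$, and $|\pa_\vr\overline\Phi|\le3\overline{|\na\Phi|}$. The maps under the integral change $\vr$ by a factor between 1 and 2, and their Jacobians lie between 1 and 2. So averaging is bounded in each of the weighted $L_2$-spaces that occur here, and
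\begin{equation}\label{35}
\|\vr^{-\frac34}\pa_3(\Phi-\overline\Phi)\|_2\le c\delta\|\vr^{\frac14}\na^2\Phi\|_2 .
\end{equation}

Let us test the condition $(-\pa_3\Phi)^+\in\F(\ve,A)$ with a standard cut-off function $f$ for the meridional square $[\vr,2\vr]\times[x_3,x_3+\vr]$. We have $[f]^2\le c\vr$ and $\|f\|_2^2\le c\vr^3$, whence
$$-\pa_3\overline\Phi\le c\delta^{-2}(\ve\vr^{-2}+A).$$
Thus \eqref{34} applies to $\overline\Phi$, with $m$ multiplied by $c\delta^{-2}$. By \eqref{35} and $G^2\le G$, the remaining integral of $\pa_3(\Phi-\overline\Phi)G\vr^{-7/2}$ is at most
$$c\delta\,\|\vr^{\frac14}\na^2\Phi\|_2\Big(\int G\vr^{-\frac{11}2}dx\Big)^{\frac12}.$$
This gives \eqref{31}. Proposition \ref{3p1} is proved.

\section{Weighted Estimates of the Solution}

Throughout this section, $r$, $t_1$, $T$, and $\mathcal O$ are as in Lemma \ref{2l2}, and $\lb=\lb(t)=\sqrt{T-t}\le1$. We assume that $M\ge1$ and that
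\begin{equation}\label{41}
|\Gamma|\le M,\qquad v_\vr\le\frac M\lb+g,\qquad g(\cdot,t)/\vr\in\F(\ve,a(t))
\end{equation}
in $\C(r)$ for a.a. $t\in]t_1,T[$, where $0\le a\in L_1(t_1,T)$ and $0<\ve<1$.

Fix an axially symmetric $\zeta\in C_0^\infty(\C(r))$ with $0\le\zeta\le1$ and $\zeta=1$ in $\mathcal O$, and put
$$u=\zeta b,\qquad\Omega_*=\zeta\Omega,\qquad\Gamma_*=\zeta\Gamma .$$
We use the notation \eqref{22} with an arbitrary point $x_0$ of the axis and with
$$L=\Lambda\lb(t),$$
where $\Lambda\ge1$ is a large number. The letter $K$ stands for constants $\ge1$ that may depend on $M$, $\ve$, $a$, $\zeta$, and the solution, but not on $t$, $x_0$, or $\Lambda$. Only finitely many of them occur, and we take $\Lambda>K^2$ for each.

\begin{pro}\label{4p1}
There is $\ve=\ve(M)>0$ such that \eqref{41} implies, for some $\Lambda$ independent of $x_0$,
\begin{equation}\label{42}
\|\na u\|_*^2+\|u/\vr\|_*^2+\int|\zeta v_\varphi|^4\vr^{\frac12}\chi\,dx\le K\Lambda\lb^{-\frac12},\qquad t_1\le t<T .
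\end{equation}
\end{pro}

Let $\eta=1/(20M)$. We weight $\Omega_*^2$ with the function
$$W=\begin{cases}\vr^{5/2},&\vr\le\eta\lb,\\ (\eta\lb)^{5/2},&\eta\lb\le\vr\le\lb/\eta,\\ (\eta^2\vr)^{5/2},&\vr\ge\lb/\eta .\end{cases}$$
It is constant in $\vr$ in the middle zone, which is where the outflow $M/\lb$ is not a small perturbation. Clearly, $\eta^5\vr^{5/2}\le W\le\vr^{5/2}$, $\pa_tW\le0$, and $\pa_t\chi\le0$. Next, let
$$h=(W\chi)^{\frac12}\Omega_*,\qquad H=\vr^{-\frac74}\chi^{\frac12}\Gamma_*^2,\qquad U=\sup_{\C(r)}\chi^{\frac12}|b|,$$
$$\E=\|h\|_2^2+\|H\|_2^2+\Lambda\lb^{-\frac12},\qquad\D=[h]^2+[H]^2+\lb^{-2}\E,\qquad Y=\lb^{\frac12}\E .$$
Note that $\D\ge\E\ge\Lambda$, so that additive constants $K$ are absorbed by $\E$ and $\D$.

Let $\phi$ be defined by $u$ as in Lemma \ref{2l4}. We have $\curl u=\vr\Omega_*e_\varphi+\na\zeta\times b$ and $\dv u=b\cdot\na\zeta$. The terms with $\na\zeta$, and their gradients, are bounded by $K$. Since $|\na\log(W\chi)|\le c/\vr$, Lemma \ref{2l4} gives
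\begin{equation}\label{43}
\|u/\vr\|_*^2+\|\na u\|_*^2+\|\phi/\vr\|_*^2+\|\na\phi\|_*^2\le C\E,
\end{equation}
\begin{equation}\label{44}
\|\na^2u\|_*^2+\|\na\phi/\vr\|_*^2+\|\na^2\phi\|_*^2\le C\D,\qquad
\|\chi^{\frac12}\phi\|_\infty\le U\le C\E^{\frac18}\D^{\frac38}.
\end{equation}
Moreover, $\pa_3\phi=-u_\vr/\vr+\int_0^1\tau(\dv u)(\tau x',x_3)d\tau$. Hence
\begin{equation}\label{45}
|\pa_3\phi+v_\vr/\vr|\le K\ \mbox{ in }\C(r),\qquad|\pa_3\phi|\le K\ \mbox{ outside }\C(r).
\end{equation}

The proof of Proposition \ref{4p1} is split into two lemmata. The first one isolates the amplification of the swirl,
$$P=\int\pa_3\phi\,H^2dx .$$

\begin{lemma}\label{4l2}
Let $\nu=\eta^2/8$. For a.a. $t$,
\begin{equation}\label{46}
\lb^{-\frac12}Y'+\nu\D\le\frac72P+c\Big(\ve+\frac1\Lambda\Big)\D+c\Big(a+K+\frac UL\Big)\E+c\Lambda\lb^{-\frac52}.
\end{equation}
\end{lemma}
\textsc{Proof} The functions $\Gamma_*$ and $\Omega_*$ satisfy \eqref{21} with additional right hand sides. These vanish in $\mathcal O$ and are bounded by $K\vr^2$ and $K$, respectively. They contribute at most $K$ to the identities below. By \eqref{23}, $|b\cdot\na\log\chi|\le2U/L$. All the other terms containing $\na\chi$ have a factor $1/L=1/(\Lambda\lb)$ and are bounded by $c\D/\Lambda$. We collect all these contributions in
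$$\mathcal R=c\Lambda^{-1}\D+cU\E/L+K .$$

We multiply the equation for $\Omega_*$ by $2W\chi\Omega_*$ and integrate by parts. There is no term on the axis, because $W$ vanishes there. Let $k=\vr\,\pa_\vr\log W$. Using the identity
$$\int W\chi\,\Omega_*\Delta\Omega_*\,dx=-\|\na h\|_2^2+\frac14\int h^2|\na\log(W\chi)|^2dx,$$
we find
\begin{multline}\label{47}
\frac d{dt}\|h\|_2^2+2\|\na h\|_2^2\le\int h^2\Big(k\frac{v_\vr}\vr+\frac{k^2/2-2k}{\vr^2}\Big)dx\\
+2\int(W\chi)^{\frac12}h\,\pa_3\frac{\Gamma_*^2}{\vr^4}\,dx+\mathcal R .
\end{multline}
Since $(W\chi)^{1/2}\Gamma_*^2\vr^{-4}\le H/\vr$, an integration by parts bounds the last integral term by $\|\na h\|_2^2+\|H/\vr\|_2^2+\mathcal R$.

We claim that
\begin{equation}\label{48}
\frac{kM}{\vr\lb}+\frac{k^2/2-2k}{\vr^2}-\frac1{4\lb^2}\le-\nu\Big(\frac1{\vr^2}+\frac1{\lb^2}\Big).
\end{equation}
In the middle zone, $k=0$ and $\lb^{-2}\ge\eta^2\vr^{-2}$. In the other two zones, $k=5/2$ and $k^2/2-2k=-15/8$. The first term in \eqref{48} is at most $1/(8\vr^2)$ for $\vr<\eta\lb$ and at most $1/(8\lb^2)$ for $\vr>\lb/\eta$. This proves the claim.

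The function $h$ is Lipschitz and vanishes on the axis. By approximation, \eqref{41} gives $\int(g/\vr)h^2dx\le\ve\D+a\E$. So \eqref{47} and \eqref{48} imply
\begin{multline}\label{49}
\Big(\frac d{dt}-\frac1{4\lb^2}\Big)\|h\|_2^2+\nu\big([h]^2+\lb^{-2}\|h\|_2^2\big)\\
\le\|H/\vr\|_2^2+\frac52(\ve\D+a\E)+\mathcal R .
\end{multline}

Next, we multiply the equation for $\Gamma_*$ by $4\vr^{-7/2}\chi\Gamma_*^3$. With $\mathbf n=\na\log(\vr^{-7/2}\chi)$, the Laplacian and the term $\frac2\vr\pa_\vr$ together produce
$$\int\Big(-3|\na H|^2+H\na H\cdot\mathbf n+\frac14H^2|\mathbf n|^2+\frac2\vr\mathbf n_\vr H^2\Big)dx .$$
Here $\mathbf n=-\frac7{2\vr}e_\vr+\na\log\chi$. We have $\int\vr^{-1}H\pa_\vr H\,dx=0$ and $\frac{49}{16}-7<-3$. Therefore, by \eqref{45},
\begin{equation}\label{410}
\frac d{dt}\|H\|_2^2+3[H]^2\le-\frac72\int\frac{v_\vr}\vr H^2dx+\mathcal R\le\frac72P+K\E+\mathcal R .
\end{equation}
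Finally, $\lb^{-1/2}Y'=(\frac d{dt}-\frac1{4\lb^2})(\|h\|_2^2+\|H\|_2^2)$. Adding \eqref{49} and \eqref{410}, we arrive at \eqref{46}. Lemma \ref{4l2} is proved.

\begin{lemma}\label{4l3}
For a.a. $t$,
\begin{equation}\label{411}
P\le C\ve^{\frac15}\D+C_\ve\Big(a+K+\frac UL\Big)\E+C_\ve\Lambda\lb^{-\frac52},
\end{equation}
where $C_\ve$ depends on $M$ and $\ve$ only.
\end{lemma}
\textsc{Proof} Let $r_0=\ve^{16}\lb$. In the region $\vr>r_0$, we use $|\Gamma_*|\le M$, the bound $\int_\rb\chi\,dx_3\le cL$, and \eqref{44}:
\begin{equation}\label{412}
\int_{\vr>r_0}|\pa_3\phi|H^2dx\le M^4\|\na\phi/\vr\|_*\big(cLr_0^{-\frac72}\big)^{\frac12}\le\ve^{\frac15}\D+C_\ve\Lambda\lb^{-\frac52}.
\end{equation}

To treat the region $\vr<r_0$, we decompose the weight $\chi$. Take smooth functions $\theta_j$ and $\widetilde\theta_j$ of $\lx$, $j\ge0$, with values in $[0,1]$ and with the following properties. The $\theta_j$ sum to 1, and $\theta_j$ is supported in the set $2^{j-1}\le\lx\le2^{j+1}$. The function $\widetilde\theta_j$ equals 1 on this set and is supported in $2^{j-2}\le\lx\le2^{j+2}$. For $n=1,2$, the $n$-th derivatives of both functions are bounded by $c(L\lx)^{-n}$. Put
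$$\chi_j=2^{-\frac{5j}4},\qquad\Phi_j=\widetilde\theta_j\phi,\qquad G_j=\frac{\theta_j\chi\,\Gamma_*^4}{4M^4\chi_j}.$$
Then $0\le G_j\le1$, $G_j+|\pa_3G_j|=O(\vr^8)$, and
\begin{equation}\label{413}
\pa_3\phi\,H^2=4M^4\sum_j\chi_j\,\pa_3\Phi_j\,G_j\,\vr^{-\frac72}.
\end{equation}
By \eqref{41}, \eqref{45}, \eqref{23}, and \eqref{44},
$$-\pa_3\Phi_j\le\frac g\vr+\frac M{\vr\lb}+K+c\frac UL,\qquad
\frac M{\vr\lb}\le\frac\ve{\vr^2}+\frac{M^2}{\ve\lb^2}.$$
So $(-\pa_3\Phi_j)^+\in\F(2\ve,A)$ for every $j$, with
$$A=a+K+c\frac UL+\frac{M^2}{\ve\lb^2}.$$

The weight $\chi$ is comparable to $\chi_j$ on the support of $\widetilde\theta_j$, and these supports have bounded overlap. Hence, by \eqref{23}, \eqref{43}, and \eqref{44},
$$\sum_j\chi_j\int\Big(|\pa_3G_j|\vr^{-\frac92}+G_j\vr^{-\frac{11}2}\Big)dx\le c[H]^2,\qquad
\sum_j\chi_j\int|\na\Phi_j|^2\vr^{\frac12}dx\le C\E,$$
$$\sum_j\chi_j\int\Big(|\na^2\Phi_j|^2+\frac{|\na\Phi_j|^2}{\vr^2}\Big)\vr^{\frac12}dx
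\le c\Big(\|\na^2\phi\|_*^2+\|\na\phi/\vr\|_*^2+\frac{\|\phi/\vr\|_*^2}{L^2}\Big)\le C\D .$$
The last term of $A$ is large, but the choice of $r_0$ gives
$$\frac{M^2}{\ve\lb^2}\Big(\frac{r_0}\vr\Big)^{\frac18}=\frac{M^2\ve}{\lb^2}\Big(\frac\lb\vr\Big)^{\frac18}\le M^2\ve\Big(\frac1{\lb^2}+\frac1{\vr^2}\Big).$$
We apply Proposition \ref{3p1} to each term of \eqref{413} and sum over $j$:
$$\int_{\vr<r_0}\pa_3\phi\,H^2dx\le C\Big(\delta+\frac\ve{\delta^4}\Big)\D+\frac C{\delta^4}\Big(a+K+\frac UL\Big)\E .$$
With $\delta=\ve^{1/5}$, this and \eqref{412} give \eqref{411}. Lemma \ref{4l3} is proved.

\medskip\noindent
\textsc{Proof of Proposition \ref{4p1}} We insert \eqref{411} into \eqref{46} and fix $\ve=\ve(M)$ so small that the terms $C\ve^{1/5}\D$ and $c\ve\D$ sum to at most $\nu\D/4$. From now on, $C_\ve$ depends on $M$ only. By \eqref{44} and $\E\le\lb^2\D$,
$$\frac UL\E\le\frac C{\Lambda\lb}\E^{\frac12}(\lb^2\D)^{\frac58}\D^{\frac38}=C\frac{Y^{1/2}}\Lambda\D .$$
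As long as $Y\le\Lambda^{3/2}$, the right hand side is at most $C\Lambda^{-1/4}\D$. So, if $\Lambda$ is large, then
\begin{equation}\label{414}
Y'+\frac\nu{4\lb^2}Y\le C(a+K)Y+\frac{C\Lambda}{\lb^2}
\end{equation}
on any interval $[t_1,t]$ where $Y\le\Lambda^{3/2}$.

The function $Y$ is locally Lipschitz on $[t_1,T[$, and $Y(t_1)\le K+\Lambda\le2\Lambda$. By \eqref{414}, the function $Z=Y\exp\big(-C\int_{t_1}^t(a+K)\,dt'\big)$ satisfies $Z'\le\lb^{-2}(C\Lambda-\nu Z/4)$. Thus $Z\le C\Lambda$ and $Y\le K\Lambda$ on such an interval. Since $K\Lambda<\Lambda^{3/2}$, continuity shows that $Y\le K\Lambda$ on all of $[t_1,T[$. Now \eqref{42} follows from \eqref{43} and from $H^2=|\zeta v_\varphi|^4\vr^{1/2}\chi$. Proposition \ref{4p1} is proved.

\section{Proof of Theorems \ref{1t2} and \ref{1t3}}

Suppose that $(0,0)$ is singular, and apply Lemma \ref{2l2}. Since $T\le0$, we have $\lb\le\sqrt{-t}$. So, in the case of Theorem \ref{1t3}, conditions \eqref{41} hold with the number $\ve(M)$ of Proposition \ref{4p1}. In the case of Theorem \ref{1t2}, we first enlarge $M$ so that $M\ge1$ and $|\Gamma|\le M$ in $\C(r)\times[t_1,T[$, and then apply Lemma \ref{2l3} with $\ve=\ve(M)$. In both cases, \eqref{42} holds for all points $x_0$ of the axis. The number $\Lambda$ is now fixed, and we include it in $K$.

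Let $q=25/8$. We first show that, for all $x\in\rb^3$ and $t_1\le t<T$,
\begin{equation}\label{51}
\Big(\frac1{\lb^3}\int_{B(x,\lb)\cap\C(r)}|v|^q\Big)^{\frac1q}\le\frac K\lb .
\end{equation}
Since $|v|\le|u|+|\zeta v_\varphi|+K$ in $\C(r)$, it suffices to consider $u$ and $\zeta v_\varphi$. Put $x_0=(0,x_3)$, $R=|x'|$, and $B=B(x,\lb)$.

If $R\le4\lb$, then $\chi\ge c$ in $B$. By \eqref{25} and \eqref{42}, $\|u\|_{L_4(B)}\le K\lb^{-1/4}$, which is the required bound for $u$. By H\"older's inequality and \eqref{42},
$$\int_B|\zeta v_\varphi|^q\le\Big(\int_B|\zeta v_\varphi|^4\vr^{\frac12}\Big)^{\frac{25}{32}}\Big(\int_B\vr^{-\frac{25}{14}}\Big)^{\frac7{32}}\le K\lb^{-\frac18}=K\lb^{3-q}.$$

If $R>4\lb$, then $|\zeta v_\varphi|\le M/\lb$ in $B$. Let $\Pi$ be the meridional square with center $(R,x_3)$ and side $R$. On it, $\chi\ge c(\lb/R)^{5/4}$. So \eqref{42} gives
$$\iint_\Pi\Big(|\na u|^2+\frac{|u|^2}{R^2}\Big)d\vr\,dx_3\le KR^{-\frac32}\Big(\frac R\lb\Big)^{\frac54}\lb^{-\frac12}=\frac K{\lb^2}\Big(\frac\lb R\Big)^{\frac14}.$$
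The two-dimensional Sobolev inequality yields
$$\|u\|_{L_{16}(\Pi)}\le KR^{\frac18}\lb^{-1}(\lb/R)^{\frac18}=K\lb^{-\frac78}.$$
Therefore, the mean value of $|u|^{16}$ over the concentric square with side $2\lb$ is at most $K\lb^{-16}$. By axial symmetry, the same is true of its mean value over $B$. This proves \eqref{51}.

Now we turn \eqref{51} into a pointwise bound. For $0<\tau\le\lb^2$ and $n=0,1$, H\"older's inequality and the Gaussian decay of the heat kernel give
\begin{equation}\label{52}
\|\na^ne^{\tau\Delta}f\|_\infty\le c\,\tau^{-\frac n2}\Big(\frac{\lb^2}\tau\Big)^{\frac{12}{25}}\sup_x\Big(\frac1{\lb^3}\int_{B(x,\lb)}|f|^q\Big)^{\frac1q}.
\end{equation}
The field $\omega^*=\zeta\omega$ differs from $\curl(\zeta v)$ by a term bounded by $K$. It satisfies
$$\pa_t\omega^*-\Delta\omega^*=\pa_j(\omega_j^*v-v_j\omega^*)+f_0,\qquad|f_0|\le K .$$
Let $X(t)=\sup_{t_1\le t'\le t}\lb^2(t')\|\omega^*(\cdot,t')\|_\infty$, which is finite for $t<T$. Given $0<\theta<1$, we use Duhamel's formula on the interval $[t-\theta\lb^2(t),t]$, on which $\lb$ changes by a factor of at most $\sqrt2$. By \eqref{51} and \eqref{52},
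$$\lb^2(t)\|\omega^*(\cdot,t)\|_\infty\le K\theta^{-\frac{49}{50}}+K\theta^{\frac1{50}}X(t),$$
provided $t-\theta\lb^2(t)\ge t_1$. The remaining times $t$ lie in $[t_1,(t_1+T)/2]$, where $\omega^*$ is bounded. Choosing $\theta$ small, we conclude that $X\le K$. Hence
$$\|\curl(\zeta v)\|_\infty\le K\lb^{-2},\qquad\|\dv(\zeta v)\|_\infty\le K .$$
The identity
$$\zeta v=e^{\lb^2\Delta}(\zeta v)+\int_0^{\lb^2}e^{\tau\Delta}(\curl\curl-\na\dv)(\zeta v)\,d\tau,$$
together with \eqref{51} and \eqref{52}, now gives
$$|v(x,t)|\le\frac K{\sqrt{T-t}},\qquad x\in\mathcal O,\quad t_1\le t<T .$$
By Theorem \ref{2t1}, the point $(x_*,T)$ is regular, contrary to Lemma \ref{2l2}(iii). Theorems \ref{1t2} and \ref{1t3} are proved.

\end{document}
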